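\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,geometry,enumitem,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\bN}{\mathbf N}
\newcommand{\bt}{\mathbf t}
\newcommand{\id}{\mathbf{id}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Congested aggregation patches via volume monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Craig, Kim, and Yao on the Wasserstein gradient flow of the Newtonian interaction energy under a height constraint: a patch remains a patch, and it is the positivity set of the minimal viscosity solution of a Hele-Shaw type problem. The main observation is that the positivity set of the least supersolution cannot lose volume. Together with conservation of mass, this replaces the porous medium approximation, the discrete gradient flow estimates, and the comparison principle for viscosity solutions. We also give an independent, elementary proof of convergence to a disk in two dimensions. It applies to initial data that are not patches, and it improves the rate for the energy from $t^{-1/6}$ to $t^{-1/2}\log t$.
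\end{abstract}

\tableofcontents

\section{Introduction}

Many models of chemotaxis and swarming balance a long range attraction against a mechanism that prevents overcrowding. In the \emph{congested aggregation} model of Craig, Kim, and Yao \cite{CKY}, the attraction is Newtonian and the mechanism is an upper bound on the density. Let $\mathcal N$ be the fundamental solution of $\Delta$ on $\Rd$, so that $\mathcal N(x)=\frac1{2\pi}\log|x|$ when $d=2$, and write $\bN\rho=\mathcal N*\rho$. The density $\rho_\infty(x,t)$ is the Wasserstein gradient flow of
\[
E_\infty(\rho)=\begin{cases}\frac12\int\rho\,\bN\rho\,dx&\text{if }\|\rho\|_\infty\le1,\\+\infty&\text{otherwise.}\end{cases}
\]
Constraints of this kind were introduced for crowd motion by Maury, Roudneff-Chupin, and Santambrogio \cite{MRS}. Well-posedness for $E_\infty$ is due to Craig \cite{Craig}.

Suppose the initial density is a \emph{patch} $\chi_{\Omega_0}$. One expects the solution to remain a patch, whose boundary is pulled by the attraction and pushed by a pressure $p$. With $n$ the outer normal and $V$ the normal velocity, the expected law is
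\begin{equation}\tag*{(P)$_\infty$}\label{Pinfty}
\left\{\begin{array}{ll}
-\Delta p=1&\text{in }\{p>0\},\\
V=-n\cdot(\nabla p+\nabla\Phi)&\text{on }\partial\{p>0\},\\
\Phi=\bN\rho .
\end{array}\right.
\end{equation}
Here $\rho$ is regarded as given. The self-consistent problem, in which $\rho=\chi_{\{p>0\}}$, is called (P). As in \cite{CKY}, a \emph{weak solution} of (P) is a viscosity solution of \ref{Pinfty} for which $\rho=\chi_{\{p>0\}}$ almost everywhere. Viscosity solutions are defined in section \ref{sec:def}. Our first purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{CKY}.

\begin{theorem}[Dynamics of patches]\label{thm:main}
Let $\Omega_0\subseteq\Rd$ be a bounded Lipschitz domain and let $\rho_\infty$ be the gradient flow of $E_\infty$ starting from $\chi_{\Omega_0}$. Let $p_0$ solve $-\Delta p_0=1$ in $\Omega_0$ and vanish outside $\Omega_0$.
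\begin{enumerate}[label=(\alph*)]
\item Problem \ref{Pinfty} with $\rho=\rho_\infty$ has a unique minimal viscosity solution $p$ with initial data $p_0$.
\item For every $t\ge0$ we have $\rho_\infty(\cdot,t)=\chi_{\Omega(t)}$ a.e., where $\Omega(t)=\{p(\cdot,t)>0\}$.
\item Consequently, $p$ is a weak solution of \textup{(P)}.
\end{enumerate}
\end{theorem}

The proof in \cite{CKY} builds on work of Alexander, Kim, and Yao \cite{AKY}. It compares three discrete gradient flows in order to approximate $\rho_\infty$ by solutions of porous medium equations, and it takes half-relaxed limits of their pressures. These limits are identified by a comparison principle for \ref{Pinfty} and an $L^1$ contraction estimate for perturbed problems.

Several later works are closely related. Kim, Po\v z\'ar, and Woodhouse \cite{KPW} use a similar scheme for $C^2$ drifts and more general data. He, Li, and Perthame \cite{HLP} obtain a distributional form of the equation as a limit of Keller-Segel equations when $d\ge3$. For a screened kernel in a bounded domain, Kim, Mellet, and Wu \cite{KMW} show by measure theoretic methods that the density is $1$ on a set and $0$ outside its closure. They leave open whether the boundary carries mass, and they do not treat viscosity solutions. Comparison principles for Hele-Shaw flows can also be proved by interposing regular sets, as in Cardaliaguet and Rouy \cite{CR} and, recently, Turanova and Zhang \cite{TZ}. Our argument never compares a nonsmooth subsolution with a nonsmooth supersolution.

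We next turn to the long time behavior in the plane. Write $M_2[\rho]=\int|x|^2\rho\,dx$. The following statement contains the second main result of \cite{CKY}, which gives the rate $t^{-1/6}$ for patches.

\begin{theorem}[Convergence to a disk]\label{thm:long}
Let $d=2$, and let $0\le\rho_0\le1$ have mass $M>0$ and finite second moment. Let $\rho_\infty$ be the gradient flow of $E_\infty$ starting from $\rho_0$, and let $B_0$ be the disk with the same mass and center of mass as $\rho_0$. Then $\rho_\infty(\cdot,t)\to\chi_{B_0}$ in $L^q$ as $t\to\infty$ for every $1\le q<\infty$, and
\[
0\le E_\infty(\rho_\infty(\cdot,t))-E_\infty(\chi_{B_0})\le C(M,M_2[\rho_0])\,\frac{\log(2+t)}{\sqrt{1+t}}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{remark}
The paper \cite{CKY} also proves auxiliary results of independent interest, such as the convergence of the porous medium approximation and the fact that $|\partial\Omega(t)|=0$. We neither use nor reprove them.
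\end{remark}

Here is the idea behind Theorem \ref{thm:main}. Take the largest open space-time set on which $\rho_\infty=1$ and all supersolutions are positive. On each time slice $\Omega(t)$ of this set, solve $-\Delta p=1$. A smooth strict subsolution cannot cross a supersolution, and a short Gronwall estimate shows that it cannot leave the region $\{\rho_\infty=1\}$. It follows that $p$ is the least supersolution, and Perron's argument makes it a solution. The real question is whether $\Omega(t)$ holds all of the mass. If the boundary were smooth, we would have
\begin{equation}\label{eq:formal}
\frac d{dt}|\Omega(t)|\ge-\int_{\partial\Omega(t)}n\cdot(\nabla p+\nabla\Phi)=\int_{\Omega(t)}(1-\rho_\infty)\ge0 .
\end{equation}
We prove that $|\Omega(t)|\ge|\Omega_0|$ without any regularity, by averaging \eqref{eq:formal} over the level sets of the distance to $\partial\Omega(t)$. Since $\rho_\infty=1$ on $\Omega(t)$ and the total mass is $|\Omega_0|$, no mass is left outside.

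For Theorem \ref{thm:long}, we keep from \cite{CKY} the idea of differentiating the second moment and applying Talenti's level set argument \cite{Talenti}. In place of the quantitative isoperimetric inequality, we use the Ahlfors-Beurling bound \cite{AB} for the field $\nabla\Phi$, whose deficit is given by an explicit integral. That this bound implies the isoperimetric inequality is classical; see Gamelin and Khavinson \cite{GK}.

Other ingredients are also borrowed. The identity \eqref{eq:ell} for the pressure, and the way it is derived, come from the theory of crowd motion \cite{MRS,DM}; see also \cite{KMW}. Lemma \ref{lem:adm} uses Moser's flow \cite{Moser}. Perron's method is used as in Ishii \cite{Ishii} and Kim \cite{Kim}. Describing a front through barriers and through its distance function follows Barles and Souganidis \cite{BS} and Soner \cite{Soner}. The functional in Lemma \ref{lem:sat} resembles the weighted volume errors in weak-strong uniqueness proofs for interface problems \cite{FHLS}. To our knowledge, the use of volume monotonicity to identify the minimal solution is new.

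In section \ref{sec:pressure} we extract a pressure from the definition of the gradient flow. Sections \ref{sec:patch} and \ref{sec:long} prove Theorems \ref{thm:main} and \ref{thm:long}, and they are independent of each other. The appendix contains the definition of viscosity solutions and one lemma about it. We do not address convergence to a ball when $d\ge3$, or the optimal rate when $d=2$.

\section{Pressure of the gradient flow: variational inequality to continuity equation}\label{sec:pressure}

\subsection{Preliminary results}
Fix $M>0$. Let $\cD$ be the set of densities $0\le\nu\le1$ with mass $M$ and finite second moment, equipped with the Wasserstein distance $W_2$. We write $E$ for $E_\infty$ and $\rho$ for $\rho_\infty$. The gradient flow is understood as in \cite{CKY}, through the following result; masses $M\ne1$ are covered by a dilation.

\begin{theorem}[Craig \cite{Craig}]
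For each $\rho_0\in\cD$ there is a unique continuous curve $\rho:[0,\infty)\to\cD$, locally absolutely continuous on $(0,\infty)$, such that $\rho(0)=\rho_0$ and
\begin{equation}\label{eq:evi}
\frac12\frac d{dt}W_2^2(\rho(t),\nu)\le E(\nu)-E(\rho(t))+\omega\big(W_2^2(\rho(t),\nu)\big)
\end{equation}
for every $\nu\in\cD$ and a.e.\ $t>0$. Here $\omega$ is a continuous function equal to $Cs|\log s|$ for small $s$.
\end{theorem}

We also use the standard description of absolutely continuous curves \cite[Theorem 8.3.1, Propositions 8.4.5 and 8.4.6]{AGS}. There is a Borel vector field $w$ with $\rho_t+\nabla\cdot(\rho w)=0$, and $\|w(t)\|_{L^2(\rho(t))}$ is the metric speed of $\rho$. For a.e.\ $t$, the field $w(t)$ lies in the $L^2(\rho(t))$ closure of $\{\nabla\phi:\phi\in C_c^\infty\}$, and
\begin{equation}\label{eq:tangent}
W_2\big(\rho(t+s),(\id+sw(t))\#\rho(t)\big)=o(s)\quad\text{as }s\to0 .
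\end{equation}

The Newtonian field of a function in $L^1\cap L^\infty$ is bounded and log-Lipschitz \cite{Yudovich}. Thus there are $L,C>0$ such that, for all $\nu\in\cD$,
\begin{equation}\label{eq:loglip}
|\nabla\bN\nu|<L,\qquad|\nabla\bN\nu(x)-\nabla\bN\nu(y)|\le\sigma(|x-y|),\qquad\sigma(s):=Cs\big(1+\log_+(1/s)\big).
\end{equation}
The modulus $\sigma$ is increasing, and $\int_0^1ds/\sigma(s)=\infty$. Next, split $\nabla\mathcal N$ into a kernel of $L^1$ norm $O(r)$ and a kernel with Lipschitz constant $O(r^{-d})$. This gives
\begin{equation}\label{eq:cont}
\|\nabla\bN\mu-\nabla\bN\nu\|_\infty\le C\big(r+r^{-d}W_2(\mu,\nu)\big)\qquad\text{for }\mu,\nu\in\cD,\ r>0 .
\end{equation}
Finally, the symmetry of $\mathcal N$ gives
\begin{equation}\label{eq:polar}
E(\nu)-E(\mu)=\frac12\int(\bN\mu+\bN\nu)(\nu-\mu),
\end{equation}
so $E$ is Lipschitz on $\cD$. From now on we set
\[
\Phi=\bN\rho,\qquad b=-\nabla\Phi .
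\]
Then $b$ is continuous on $\Rd\times[0,\infty)$ and $\nabla\cdot b=-\rho$.

\subsection{Construction of the pressure}
We first produce competitors for \eqref{eq:evi}.

\begin{lemma}[admissible velocities]\label{lem:adm}
Let $\nu\in\cD$. Let $\xi$ be a bounded, uniformly continuous vector field such that $f=-\nabla\cdot\xi$ is bounded and $f\le C_0(1-\nu)$ for some $C_0>0$. Then there are $\nu_h\in\cD$ with $W_2(\nu_h,(\id+h\xi)\#\nu)=o(h)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
Let a tilde denote mollification at scale $h^2$, and put $\mu_s=1-(h-s)\tilde f$ for $0\le s\le h$. For small $h$ we have $\mu_s\ge1/2$, $\mu_0\ge\tilde\nu$, and $\mu_h=1$. Since $\partial_s\mu_s+\nabla\cdot\tilde\xi=0$, the flow $X_s$ of the Lipschitz field $\tilde\xi/\mu_s$ pushes $\mu_0\,dx$ to $\mu_s\,dx$. Hence $\nu_h:=X_h\#\tilde\nu\le1$. Moreover, $X_h(y)=x+h\xi(x)+o(h)$ uniformly for $|y-x|\le h^2$, which gives the estimate.
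\end{proof}

\begin{proposition}[pressure]\label{prop:pressure}
For a.e.\ $t$ there is $P=P(t)\in H^1(\Rd)$ such that
\begin{equation}\label{eq:weak}
\rho w=\rho b-\nabla P,\qquad P\ge0,\qquad(1-\rho)P=0,
\end{equation}
and
\begin{equation}\label{eq:ell}
\int\nabla P\cdot\nabla q=\int q\qquad\text{for all }q\in H^1(\Rd)\text{ with }(1-\rho)q=0 .
\end{equation}
Furthermore, $\|w(t)\|_{L^2(\rho(t))}\le L\sqrt M$ for a.e.\ $t$, and $E(\rho(t))$ is nonincreasing.
\end{proposition}

\begin{proof}
Fix a time $t$ at which the stated properties of $w$ hold and which is a Lebesgue point of $s\mapsto\rho(s)w(s)\in L^2(\Rd)$.

1. Let $\nu\in\cD$, and let $\bt$ be the optimal map from $\rho=\rho(t)$ to $\nu$. By \eqref{eq:tangent},
\[
W_2^2(\rho(t-s),\nu)\le W_2^2(\rho,\nu)+2s\int w\cdot(\bt-\id)\rho+o(s).
\]
Integrating \eqref{eq:evi} over $[t-s,t]$ and letting $s\downarrow0$, we obtain
\begin{equation}\label{eq:evi2}
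-\int w\cdot(\bt-\id)\rho\le E(\nu)-E(\rho)+\omega\big(W_2^2(\rho,\nu)\big).
\end{equation}
Apply Lemma \ref{lem:adm} to $\rho$ and a field $\xi$ satisfying its hypotheses, and take $\nu=\nu_h$. The fields $\xi_h=(\bt-\id)/h$ are bounded in $L^2(\rho)$. If $\nabla\phi$ is bounded and uniformly continuous, then
\[
\frac1h\int\phi\,(\nu_h-\rho)\to\int\nabla\phi\cdot\xi\,\rho .
\]
For $\phi\in C_c^\infty$, the left side equals $\int\nabla\phi\cdot\xi_h\,\rho+O(h)$. As $w$ is a limit of such gradients, $\int w\cdot\xi_h\,\rho\to\int w\cdot\xi\,\rho$. Taking instead $\phi=\Phi$ and using \eqref{eq:cont} and \eqref{eq:polar}, we get $(E(\nu_h)-E(\rho))/h\to-\int b\cdot\xi\,\rho$. The last term of \eqref{eq:evi2} is $o(h)$. Therefore
\begin{equation}\label{eq:cone}
\int\rho\,(b-w)\cdot\xi\le0 .
\end{equation}

2. Inequality \eqref{eq:cone} applies to $\pm\xi$ whenever $\xi\in C_c^\infty$ is divergence free. Hence the $L^2$ field $\rho(b-w)$ equals $\nabla P$ for some $P\in H^1_{\rm loc}$. Now let $f_1,f_2$ be bounded, compactly supported probability densities with $f_1\le C_0(1-\rho)$, and take $\xi=-\nabla\bN(f_1-f_2)$. Since $\xi=O(|x|^{-d})$ and $\nabla P\in L^2$, we may integrate by parts in \eqref{eq:cone}, and we find $\int Pf_1\le\int Pf_2$. Thus $P$ equals its essential infimum a.e.\ on $\{\rho<1\}$. Normalizing this value to be $0$ gives \eqref{eq:weak}. Since $P$ vanishes on at least half of every cube of volume $2M$, Poincar\'e's inequality gives $P\in H^1(\Rd)$.

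3. It suffices to prove \eqref{eq:ell} for $q\ge0$. Note that $q\in W^{1,1}$, because it vanishes outside a set of finite measure. The function $s\mapsto\int q\rho(s)$ is differentiable at $s=t$, where it attains its largest possible value $\int q$. Hence $\int\rho w\cdot\nabla q=0$. As $\rho\nabla q=\nabla q$, this says that $\int\nabla P\cdot\nabla q=\int b\cdot\nabla q=\int\rho q=\int q$.

The choice $q=P$ gives $\int\rho w\cdot\nabla P=0$, that is, $\int\rho|w|^2=\int\rho\,b\cdot w$. This implies the bound on $w$. By \eqref{eq:polar}, \eqref{eq:cont}, and the continuity equation, $E(\rho(t))$ is Lipschitz with derivative $-\int\rho\,b\cdot w\le0$.
\end{proof}

\section{Dynamics of patch solutions: barriers to free boundary problem}\label{sec:patch}

In this section $\rho_0=\chi_{\Omega_0}$ and $M=|\Omega_0|$. We abbreviate
\[
H[\varphi]=\varphi_t+b\cdot\nabla\varphi-|\nabla\varphi|^2,
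\]
so that the velocity law in \ref{Pinfty} reads $H[p]=0$.

For an open set $A$ of finite measure, the \emph{torsion function} $\tau_A$ is the solution of $-\Delta\tau_A=1$ in $H^1_0(A)$, taken smooth in $A$ and zero outside. We use the following classical facts. The function $\tau_A$ is positive in $A$, bounded in terms of $d$ and $|A|$, and increasing in $A$. It is the supremum of $\tau_{A'}$ over smooth $A'\Subset A$. The function $\tau_A+|x|^2/2d$ satisfies the sub-mean value inequality on every ball of $\Rd$. Finally, $p_0=\tau_{\Omega_0}$ is continuous, because $\Omega_0$ is Lipschitz.

\subsection{Basic properties of barriers}
The definition of supersolution allows a function to vanish abruptly: a supersolution multiplied by $\chi_{\{t<1\}}$ is again one. We exclude this from the class used in Perron's method.

\begin{definition}
Let $\cS$ be the set of viscosity supersolutions $v$ of \ref{Pinfty} with $v(\cdot,0)\ge p_0$ that have the following property for all $x_0\in\Rd$ and $t_0>0$:
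\begin{equation}\label{eq:N}
\text{if }v\ge c\text{ on }B_r(x_0)\times(t_0-r,t_0)\text{ for some }c,r>0,\text{ then }v(x_0,t_0)>0 .
\end{equation}
\end{definition}

By Lemma \ref{lem:N} in the appendix, every viscosity \emph{solution} with initial data $p_0$ belongs to $\cS$. So \eqref{eq:N} does not weaken the minimality asserted in Theorem \ref{thm:main}.

A \emph{cylinder} is a set $Q=\overline A\times[t_1,t_2]$ with $A$ bounded and open and $0\le t_1<t_2$. Its parabolic boundary $\partial_pQ$ consists of the bottom $\overline A\times\{t_1\}$ and the side $\partial A\times[t_1,t_2]$.

\begin{definition}
A function $\psi$ that is $C^{2,1}$ near $Q$ is a \emph{barrier} on $Q$ if
\[
-\Delta\psi<1\text{ and }H[\psi]<0\text{ on }Q\cap\{\psi\ge0\},\qquad\nabla\psi\ne0\text{ on }Q\cap\{\psi=0\}.
\]
\end{definition}

\begin{lemma}[barriers and supersolutions]\label{lem:super}
Let $v\in\cS$.
\begin{enumerate}[label=(\alph*)]
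\item If $t_0>0$ and $v(\cdot,t_0)>0$ on an open set $A$ of finite measure, then $v(\cdot,t_0)\ge\tau_A$.
\item If $\psi$ is a barrier on $Q$ and $\psi<v$ on $\partial_pQ$, then $\psi<v$ on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A'\Subset A$ be smooth and $0<\theta<1$. For small $\e$, we have $v>0$ on $Q'=\overline{A'}\times[t_0-\e,t_0]$. For large $K$, the function $\varphi=\theta\tau_{A'}-K(t_0-t)$ is nonpositive on $\partial_pQ'$. If $\varphi-v$ had a positive maximum on $Q'$, the supersolution property would give $\theta=-\Delta\varphi\ge1$. Hence $\theta\tau_{A'}\le v(\cdot,t_0)$, and (a) follows.

(b) Suppose the compact set $Q\cap\{\psi\ge v\}$ is nonempty, and let $t_0$ be its earliest time. Let $m\ge0$ be the maximum of $(\psi-v)(\cdot,t_0)$, attained at $x_0$. Then $(x_0,t_0)\notin\partial_pQ$, and $\psi-m$ touches $v$ from below there. Since $\psi(x_0,t_0)\ge0$, we have $-\Delta\psi<1$ and $H[\psi]<0$ at this point. The supersolution property then forces $v=0$ and $\nabla\psi=0$ there. By the definition of a barrier, $\psi(x_0,t_0)>0$. As $v>\psi$ at earlier times, this contradicts \eqref{eq:N}.
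\end{proof}

The next lemma is the link between barriers and the gradient flow.

\begin{lemma}[barriers and the saturated region]\label{lem:sat}
Let $\psi$ be a barrier on $Q=\overline A\times[t_1,t_2]$. Suppose that $\rho(t_1)=1$ a.e.\ on $A\cap\{\psi(\cdot,t_1)>0\}$. Suppose also that, for some compact $Z\subseteq A$ and a.e.\ $t\in(t_1,t_2)$, we have $\psi(\cdot,t)\le P(t)$ a.e.\ on $A\setminus Z$. Then $\rho=1$ a.e.\ on $(A\times(t_1,t_2))\cap\{\psi>0\}$.
\end{lemma}

\begin{proof}
Take a nonnegative $\gamma\in C_c^\infty(A)$ that equals $1$ near $Z$, and set
\[
\zeta=\gamma\,\psi_+,\qquad f=(\psi-P)_+\,\chi_A .
\]
Then $\zeta$ is Lipschitz and, for a.e.\ $t$, the function $f\in H^1(\Rd)$ is supported in $Z$. On $\{\rho<1\}$ we have $P=0$. Hence, a.e.\ on this set,
\[
\zeta=f=\psi_+\chi_A\qquad\text{and}\qquad\zeta_t+b\cdot\nabla\zeta\le|\nabla\zeta|^2=|\nabla f|^2 .
\]
The continuity equation, \eqref{eq:weak}, and $\int b\cdot\nabla\zeta=\int\rho\zeta$ give
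\[
\frac d{dt}\int(1-\rho)\zeta=\int(1-\rho)(\zeta_t+b\cdot\nabla\zeta)+\int(\nabla P\cdot\nabla\zeta-\rho\zeta).
\]
The first integral is at most $\int|\nabla f|^2$. In the second we may replace $\zeta$ by $f$, by \eqref{eq:ell} with $q=\zeta-f$. Where $f>0$ we have $\nabla P=\nabla\psi-\nabla f$ and $-\Delta\psi<1$, so
\[
\int(\nabla P\cdot\nabla f-\rho f)\le\int(1-\rho)f-\int|\nabla f|^2 .
\]
Altogether, $\frac d{dt}\int(1-\rho)\zeta\le\int(1-\rho)\zeta$. This quantity vanishes at $t_1$, so it vanishes on $[t_1,t_2]$.
\end{proof}

\subsection{Construction of the least supersolution}
Let $\Sigma$ be the largest relatively open subset of $\Rd\times[0,\infty)$ on which $\rho=1$ a.e.\ and every $v\in\cS$ is positive. Define
\[
\Omega(t)=\{x:(x,t)\in\Sigma\},\qquad p(\cdot,t)=\tau_{\Omega(t)},\qquad\delta(x,t)=\dist(x,\Omega(t)^c).
\]
Since $\rho$ is weakly continuous in time,
\begin{equation}\label{eq:one}
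\rho(t)=1\text{ a.e.\ on }\Omega(t)\quad\text{for every }t\ge0 .
\end{equation}
In particular $|\Omega(t)|\le M$, so $p$ is well defined and bounded. Also, $\Omega(0)$ lies in the interior of $\overline{\Omega_0}$, which is $\Omega_0$. The function $p$ is lower semicontinuous, because $A'\Subset\Omega(t_0)$ implies $A'\Subset\Omega(t)$ for $t$ near $t_0$. Moreover,
\begin{equation}\label{eq:below}
p\le v\text{ for all }v\in\cS,\qquad p(\cdot,t)\le P(t)\text{ a.e., for a.e.\ }t .
\end{equation}
The first inequality follows from Lemma \ref{lem:super}(a) and $p(\cdot,0)\le p_0$. For the second, test both \eqref{eq:ell} and the equation for $p$ with $(p-P)_+\in H_0^1(\Omega(t))$.

\begin{proposition}\label{prop:least}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\psi$ is a barrier on $Q=\overline A\times[t_1,t_2]$ and $\psi\le p$ on $\partial_pQ$, then $(A\times(t_1,t_2))\cap\{\psi>0\}\subseteq\Sigma$.
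\item We have $\Omega(0)=\Omega_0$, and $\delta(x,t)\ge\delta(x,s)-L(t-s)$ for $0\le s\le t$.
\item The function $p$ is the least element of $\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For small $\e>0$, the function $\psi-\e$ is still a barrier, and it is less than $p$ on $\partial_pQ$. By lower semicontinuity, it is less than $p$ near the side of $Q$ as well. In view of \eqref{eq:one} and \eqref{eq:below}, Lemmas \ref{lem:super}(b) and \ref{lem:sat} apply. Thus every $v\in\cS$ is positive, and $\rho=1$ a.e., on the open set $(A\times(t_1,t_2))\cap\{\psi>\e\}$. Now let $\e\to0$.

When $t_1=0$, this argument only needs $\psi\le p_0$ on the bottom of $Q$. It then applies to the relatively open set $(A\times[0,t_2))\cap\{\psi>0\}$.

(b) Let $B_r(x)\subseteq\Omega(s)$, or let $s=0$ and $B_r(x)\subseteq\Omega_0$. For $s<t_2<s+r/L$, the function
\[
\psi(y,t)=\frac{(r-L(t-s))^2-|y-x|^2}{4d}
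\]
is a barrier on $\overline{B_r(x)}\times[s,t_2]$, because $|b|<L$. It is nonpositive on the side and at most $\tau_{B_r(x)}$ on the bottom. Both claims follow from (a) and its variant for $t_1=0$.

(c) By (b), $p(\cdot,0)=p_0$. Also by (b), for $t_0>0$,
\begin{equation}\label{eq:N2}
\text{if }B_r(x_0)\times(t_0-r,t_0)\subseteq\Sigma\text{ for some }r>0,\text{ then }(x_0,t_0)\in\Sigma .
\end{equation}
So $p$ satisfies \eqref{eq:N}. The supersolution condition is clear where $p>0$. Suppose that $\varphi$ touches $p$ from below at a point $(x_0,t_0)\notin\Sigma$ where $\nabla\varphi\ne0$, $-\Delta\varphi<1$, and $H[\varphi]<0$. Put
\begin{equation}\label{eq:bump}
Q_r=\overline{B_r(x_0)}\times[t_0-r^2,t_0],\qquad\vartheta=r^2-|x-x_0|^2-(t_0-t).
\end{equation}
Then $\vartheta\le0$ on $\partial_pQ_r$ and $\vartheta(x_0,t_0)>0$. For small $r$ and $\e$, the function $\varphi+\e\vartheta$ is a barrier on $Q_r$ that lies below $p$ on $\partial_pQ_r$. It is positive at $(x_0,t_0)$, so (a) and \eqref{eq:N2} give $(x_0,t_0)\in\Sigma$, a contradiction. Hence $p\in\cS$, and it is the least element by \eqref{eq:below}.
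\end{proof}

\subsection{Monotonicity of the volume}
We now prove an integrated form of \eqref{eq:formal}. Fix a time $t$ and write $\delta=\delta(\cdot,t)$. For $a>0$, let $\tau_a$ be the torsion function of $\{\delta>a\}$. This set is bounded, because $|\Omega(t)|<\infty$. The role of $|\nabla p|$ on the boundary will be played by
\[
G(x)=\limsup_{a\uparrow\delta(x)}\frac{\tau_a(x)}{\delta(x)-a},\qquad x\in\Omega(t).
\]
This function is measurable, since $\tau_a$ is monotone in $a$. The first lemma replaces the identity $\int_{\partial\Omega}|\nabla p|=|\Omega|$, and the second replaces the velocity law.

\begin{lemma}[flux]\label{lem:flux}
Let $\eta\in C^1([0,\infty))$ satisfy $\eta(0)=0$, with $\eta'\ge0$ compactly supported in $(0,\infty)$. Then
\[
\int_{\Omega(t)}\eta(\delta)\le\int_{\Omega(t)}\eta'(\delta)\,G .
\]
\end{lemma}

\begin{proof}
Fix $a_0>0$, and let $\delta(x)>a\ge a_0$. Let $z$ be a point of $\Omega(t)^c$ nearest to $x$. For $K$ large depending on $a_0$ and $\Omega(t)$, the function $K(a^{-d}-|y-z|^{-d})$ is a nonnegative supersolution of $-\Delta u=1$ in $\{\delta>a\}$. Evaluating it at $y=x$ gives
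\begin{equation}\label{eq:linear}
\tau_a\le C(\delta-a)_+\qquad\text{for all }a\ge a_0 .
\end{equation}
In particular, $\tau_a$ is continuous and $G$ is locally bounded.

Recall that $|\nabla\delta|=1$ a.e.\ in $\Omega(t)$. Also, $\Delta\delta$ is a signed Radon measure in $\Omega(t)$, because $\delta^2-|x|^2$ is concave. On $\{\delta>a\}$, put $\theta=(1-(\delta-a)/h)_+$. Test the equation for $\tau_a$ with $1-\theta^2$, and integrate by parts:
\[
\int_{\{\delta>a\}}(1-\theta^2)=\frac2h\int\theta\,\nabla\tau_a\cdot\nabla\delta=\frac2{h^2}\int_{\{a<\delta<a+h\}}\tau_a-\frac2h\int\theta\,\tau_a\,d(\Delta\delta).
\]
The integration by parts is valid because $\theta\tau_a$ is a continuous $H^1$ function with compact support in $\Omega(t)$. By \eqref{eq:linear}, the last term is at most $2C\,|\Delta\delta|(\{a<\delta<a+h\})$ in absolute value. This tends to $0$ with $h$, since these sets decrease to the empty set. Hence
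\[
|\{\delta>a\}|=\lim_{h\downarrow0}\frac2{h^2}\int_{\{a<\delta<a+h\}}\tau_a .
\]
Multiply by $\eta'(a)$ and integrate in $a$. By Fatou's lemma and Fubini's theorem,
\[
\int\eta(\delta)\le\liminf_{h\downarrow0}\int_{\Omega(t)}G_h,\qquad G_h(x):=\frac2{h^2}\int_0^h\eta'(\delta(x)-s)\,\tau_{\delta(x)-s}(x)\,ds,
\]
where the integrand is zero when $s\ge\delta(x)$. The functions $G_h$ are uniformly bounded by \eqref{eq:linear}, and $\limsup_{h\downarrow0}G_h\le\eta'(\delta)G$ pointwise. The reverse Fatou lemma gives the claim.
\end{proof}

\begin{lemma}[speed]\label{lem:speed}
For $x\in\Omega(t)$ and $\beta\in\Rd$,
\[
\liminf_{h\downarrow0}\frac{\delta(x+h\beta,t+h)-\delta(x,t)}h\ge G(x)-\sigma(\delta(x,t))-|\beta-b(x,t)| .
\]
\end{lemma}

\begin{proof}
Let $r=\delta(x,t)$ and $0<a<r$. Every translate of $\{\delta>a\}$ by a vector of length at most $a$ lies in $\Omega(t)$. Therefore
\begin{equation}\label{eq:core}
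p(\cdot,t)\ge\tau_a(x)>0\quad\text{on }\overline{B_a(x)} .
\end{equation}
Let $\phi(s)=\int_s^r(r/u)^{d-1}du$. Then $\phi(|y|)$ is harmonic for $y\ne0$, $\phi(r)=0$, and $\phi'\le-1$ on $(0,r]$. Choose
\[
0<\lambda<\tau_a(x)/\phi(a),\qquad c<\lambda-\sigma(r)-|\beta-b(x,t)| .
\]
On the annulus $A=\{a<|y-x|<2r\}$, define
\[
\psi(y,t+h)=\lambda\,\phi\big(|y-x-h\beta|-hc\big).
\]
At $h=0$, on the set $\{\psi\ge0\}=\{a\le|y-x|\le r\}$, we have $\Delta\psi=0$ and $|\nabla\psi|\ge\lambda$. By \eqref{eq:loglip}, we also have there
\[
H[\psi]\le|\nabla\psi|\big(c+|\beta-b(y,t)|-|\nabla\psi|\big)<0 .
\]
By continuity, $\psi$ is a barrier on $\overline A\times[t,t+h_0]$ for small $h_0$.

On the bottom of this cylinder, $\psi\le p$ by \eqref{eq:core} and the maximum principle, since $p(\cdot,t)$ is superharmonic in $B_r(x)$. If $h_0$ is small, then $\psi<0$ on the outer side, and $\psi<p$ on the inner side by \eqref{eq:core} and lower semicontinuity. Furthermore, $\overline{B_a(x)}\subseteq\Omega(t+h)$ for small $h$, because $\Sigma$ is open. Proposition \ref{prop:least}(a) now gives
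\[
B_{r+hc}(x+h\beta)\subseteq\Omega(t+h)\quad\text{for small }h>0 .
\]
Thus the lower limit in the statement is at least $\tau_a(x)/\phi(a)-\sigma(r)-|\beta-b(x,t)|$. To conclude, let $a\uparrow r$ and note that $\phi(a)/(r-a)\to1$.
\end{proof}

\begin{proposition}[volume]\label{prop:volume}
For every $T\ge0$ we have $|\Omega(T)|\ge|\Omega_0|$, and hence $\rho(T)=\chi_{\Omega(T)}$ a.e.
\end{proposition}

\begin{proof}
Let $\eta$ be as in Lemma \ref{lem:flux}, and put $V_\eta(t)=\int\eta(\delta(x,t))\,dx$. By Proposition \ref{prop:least}(b), the function $V_\eta(t)+LM\|\eta'\|_\infty t$ is nondecreasing. So $V_\eta$ is differentiable a.e., and $V_\eta(T)-V_\eta(0)\ge\int_0^TV_\eta'$.

Fix a time $t$ of differentiability, and let $\beta(x)$ be a mollification of $b(\cdot,t)$. Then $|\beta|\le L$ and $\nabla\cdot\beta\ge-1$. For small $h$, the map $\id+h\beta$ is a diffeomorphism with Jacobian at least $1-h-C_\beta h^2$. Hence
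\[
V_\eta(t+h)\ge(1-h-C_\beta h^2)\int_{\Omega(t)}\eta\big(\delta(x+h\beta(x),t+h)\big)\,dx .
\]
Since $\delta(x+h\beta(x),t+h)\ge\delta(x,t)-2Lh$, Fatou's lemma applies to the difference quotients. Lemma \ref{lem:speed} gives
\[
V_\eta'(t)\ge-\int_{\Omega(t)}\eta(\delta)+\int_{\Omega(t)}\eta'(\delta)\big(G-\sigma(\delta)-|\beta-b|\big).
\]
Let $\beta\to b(\cdot,t)$ uniformly and apply Lemma \ref{lem:flux}. We obtain
\[
V_\eta'(t)\ge-\int_{\Omega(t)}\eta'(\delta)\,\sigma(\delta).
\]
Because $\int_0^\e ds/\sigma(s)=\infty$ for every $\e>0$, we can choose $\eta$ with $\eta'\sigma\le1$ and $\eta=1$ on $[\e,\infty)$. Then
\[
|\Omega(T)|\ge|\{\delta(\cdot,0)\ge\e\}|-\int_0^T|\{0<\delta(\cdot,t)<\e\}|\,dt .
\]
As $\e\to0$, the right side tends to $|\Omega_0|$ by dominated convergence. The second claim follows from \eqref{eq:one} and $\int\rho(T)=|\Omega_0|$.
\end{proof}

\subsection{The subsolution property}
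It remains to carry out Perron's argument.

\begin{lemma}\label{lem:upper}
Let $\psi$ be $C^{2,1}$ near a cylinder $Q$, with $-\Delta\psi\ge1$ and $H[\psi]\ge0$ on $Q\cap\{\psi\ge0\}$. If $p\le\psi_+$ on $\partial_pQ$, then $p\le\psi_+$ on $Q$.
\end{lemma}

\begin{proof}
Let $v=\min(p,\psi_+)$ on $Q$, and $v=p$ elsewhere. It suffices to show that $v\in\cS$. This function is lower semicontinuous and $v(\cdot,0)=p_0$. At points where $v=p$, it inherits \eqref{eq:N} and the supersolution condition from $p$, because $v\le p$.

Any other point lies in $Q\setminus\partial_pQ$. There $v=\psi_+$, and $v\le\psi_+$ at nearby points that are not later in time. So \eqref{eq:N} holds, and any $\varphi$ touching $v$ from below also touches $\psi_+$ from below. If $\psi>0$ at the point, then $-\Delta\varphi\ge-\Delta\psi\ge1$. If $\psi\le0$ and $\nabla\varphi\ne0$, then $\psi=0$. Comparing first order expansions gives $\nabla\varphi=\lambda\nabla\psi$ and $\varphi_t\ge\lambda\psi_t$ for some $0<\lambda\le1$. Hence $H[\varphi]\ge\lambda H[\psi]\ge0$.
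\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check that $(p^*,\Sigma)$ satisfies Definition \ref{def:sub} with initial data $p_0$.

1. The sub-mean value inequality for the bounded functions $p(\cdot,s)$ and the reverse Fatou lemma give
\begin{equation}\label{eq:mean}
p^*(x,t)-\frac{r^2}{2(d+2)}\le\limsup_{s\to t}\fint_{B_r(x)}p(\cdot,s)\le\fint_{B_r(x)}p^*(\cdot,t).
\end{equation}
Thus $p^*(\cdot,t)+|x|^2/2d$ is subharmonic in $\Rd$. In case (b)(i) of the definition, $\varphi$ is positive at $(x_0,t_0)$, so $\varphi(\cdot,t_0)\ge p^*(\cdot,t_0)$ in a full neighborhood of $x_0$. Therefore $-\Delta\varphi\le1$ there.

Suppose $B_r(x)$ does not meet $\Omega(t)$. By \eqref{eq:one} and Proposition \ref{prop:volume},
\[
\int_{B_r(x)}p(\cdot,s)\le C\int_{B_r(x)}\rho(s)\to C\int_{B_r(x)}\rho(t)=0\quad\text{as }s\to t .
\]
Letting $r\to0$ in \eqref{eq:mean}, we see that $p^*(\cdot,t)=0$ outside $\overline{\Omega(t)}$, for every $t\ge0$. As $\Sigma$ is open, condition (a) holds.

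2. Suppose (b)(ii) fails, so that $-\Delta\varphi>1$ and $H[\varphi]>0$ at $(x_0,t_0)$, where $\varphi=0$. With the notation \eqref{eq:bump} and small $r$ and $\e$, Lemma \ref{lem:upper} applies to $\psi=\varphi-\e\vartheta$ on $Q_r$. Since $\psi(x_0,t_0)<0$, the function $p(\cdot,t_0)$ vanishes near $x_0$. This contradicts $x_0\in\partial\Omega(t_0)$.

3. We turn to the initial data. The function $p^*(\cdot,0)-p_0$ is nonnegative, upper semicontinuous, subharmonic in $\Omega_0$, and zero outside $\overline{\Omega_0}$. So its maximum $m$ is attained at some $x\in\partial\Omega_0$. The complement of $\overline{\Omega_0}$ fills a fixed fraction $c>0$ of all small balls around $x$, and $p_0$ is continuous with $p_0(x)=0$. Letting $r\to0$ in \eqref{eq:mean} gives $m\le(1-c)m$. Hence $p^*(\cdot,0)=p_0$.

Next, let $x_0\notin\overline{\Omega_0}$, and choose $r$ so that $\overline{B_{3r}(x_0)}$ does not meet $\Omega_0$. On $\overline{B_{3r}(x_0)}\times[0,t_2]$, consider
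\[
\psi=K\big(e^{-4d}-e^{-d|x-x_0|^2/r^2}\big)+K't .
\]
Choose $K$ so large that $-\Delta\psi\ge1$ for $r\le|x-x_0|\le3r$, and $\psi\ge\sup p$ for $|x-x_0|=3r$. Then choose $K'$ so large that $H[\psi]\ge0$, and $t_2$ so small that $\psi<0$ for $|x-x_0|\le r$. By Lemma \ref{lem:upper}, $(x_0,0)\notin\overline\Sigma$. Since $\Omega(0)=\Omega_0$, the slice of $\overline\Sigma$ at $t=0$ is $\overline{\Omega_0}$.

4. Together with Proposition \ref{prop:least}(c), these steps show that $p$ is a viscosity solution with initial data $p_0$. Any other such solution belongs to $\cS$ by Lemma \ref{lem:N}, and therefore lies above $p$. This proves part (a) of the theorem. Part (b) is Proposition \ref{prop:volume}, and (c) follows from (a) and (b).
\end{proof}

\section{Long time behavior in two dimensions}\label{sec:long}

In this section $d=2$, $\rho_0\in\cD$, and $M=\pi R^2$. Constants $C$ depend only on $M$ and $M_2[\rho_0]$. We use Proposition \ref{prop:pressure}, but nothing from section \ref{sec:patch}.

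\subsection{Evolution of the moments}
Since $\|w\|_{L^2(\rho)}$ is bounded, we may test the continuity equation with $x$ and $|x|^2$. Symmetrizing the double integrals gives $\int\rho\,b=0$ and $\int\rho\,x\cdot b=-M^2/4\pi$. As $P$ vanishes where $\rho<1$, both $(1+|x|)P$ and $(1+|x|)\nabla P$ are integrable. So $\int\nabla P=0$ and $\int x\cdot\nabla P=-2\int P$. By \eqref{eq:weak}, the center of mass is conserved, and
\begin{equation}\label{eq:moment}
\frac d{dt}M_2[\rho(t)]=4\int P-\frac{M^2}{2\pi}\qquad\text{for a.e.\ }t .
\end{equation}

\subsection{The Ahlfors-Beurling inequality and the pressure}
We measure the distance to a disk by the largest value of the Newtonian field.

\begin{lemma}[Ahlfors-Beurling inequality with remainder]\label{lem:AB}
Let $0\le\nu\le1$ have mass $\pi R^2$, where $R>0$ is arbitrary, and let $\kappa=\|\nabla\bN\nu\|_\infty$. Then $\kappa\le R/2$. Moreover, there is a disk $B=B_R(z)$ such that, with $r=|y-z|$,
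\begin{equation}\label{eq:AB}
\int\frac{|r-R|}{r+R}\,|\nu-\chi_B|\,dy\le2\pi R\,(R-2\kappa).
\end{equation}
\end{lemma}

\begin{proof}
The field $\nabla\bN\nu$ is continuous and vanishes at infinity. So there are a point $x$ and a unit vector $e$ with $-e\cdot\nabla\bN\nu(x)=\kappa$. Let $z=x+Re$. Then $\nabla\bN\chi_B(x)=(x-z)/2=-Re/2$, and $r^2-R^2=|y-x|^2-2Re\cdot(y-x)$. Since $\nu$ and $\chi_B$ have the same mass,
\[
\frac R2-\kappa=\frac1{2\pi}\int\frac{e\cdot(y-x)}{|y-x|^2}(\chi_B-\nu)\,dy=\frac1{4\pi R}\int\frac{r^2-R^2}{|y-x|^2}(\nu-\chi_B)\,dy .
\]
The last integrand is nonnegative, and $|y-x|\le r+R$. Both claims follow.
\end{proof}

From now on, let $\kappa(t)=\|b(\cdot,t)\|_\infty$ and $\e(t)=R-2\kappa(t)\ge0$.

\begin{proposition}\label{prop:moment}
For a.e.\ $t$, we have $\frac d{dt}M_2[\rho(t)]\le-\frac M2\,\e(t)^2$.
\end{proposition}

\begin{proof}
Fix $t$. Let $\mu(s)=|\{P>s\}|\le M$ and $q=\min((P-s)_+,h)$, where $s,h>0$. If $\nu$ is either $\rho$ or $\chi_{\{P>s\}}$, then $\int q=\int q\nu=-\int\nabla q\cdot\nabla\bN\nu$. So Lemma \ref{lem:AB} gives
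\[
\Big(\int q\Big)^2\le k(\mu(s))\Big(\int|\nabla q|\Big)^2,\qquad k(m):=\min\Big(\kappa^2,\frac m{4\pi}\Big).
\]
By the Cauchy-Schwarz inequality and \eqref{eq:ell},
\[
\Big(\int|\nabla q|\Big)^2\le\big(\mu(s)-\mu(s+h)\big)\int\nabla P\cdot\nabla q=\big(\mu(s)-\mu(s+h)\big)\int q .
\]
Since $\int q\ge h\,\mu(s+h)$, dividing by $h$ and letting $h\to0$ gives $\mu\le-k(\mu)\mu'$ a.e. As $\mu$ is nonincreasing and $4\pi\kappa^2\le M$,
\[
\int P=\int_0^\infty\mu(s)\,ds\le\int_0^Mk(m)\,dm=\frac{M^2-(M-4\pi\kappa^2)^2}{8\pi}.
\]
Insert this in \eqref{eq:moment}, and use $M-4\pi\kappa^2=\pi(R+2\kappa)\e\ge\pi R\e$.
\end{proof}

\subsection{Convergence of the density and the energy}

\begin{proof}[Proof of Theorem \ref{thm:long}]
1. By Proposition \ref{prop:moment},
\begin{equation}\label{eq:int}
M_2[\rho(t)]\le M_2[\rho_0],\qquad\int_0^\infty\e(t)^2\,dt\le C .
\end{equation}
The curve $\rho$ is Lipschitz for $W_2$, so $\e$ is uniformly continuous by \eqref{eq:cont}. Hence $\e(t)\to0$.

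Let $B=B_R(z(t))$ be the disk that Lemma \ref{lem:AB} assigns to $\rho(t)$, and let $r=|y-z(t)|$. Suppose $\e(t)\le R/48$. On $B_{R/2}(z(t))$ the weight in \eqref{eq:AB} is at least $1/3$, so this smaller disk carries mass at least $M/4-6\pi R\e\ge M/8$. By \eqref{eq:int}, $|z(t)|\le C$. Therefore
\begin{equation}\label{eq:tail}
\int r^2|\rho(t)-\chi_B|\,dy\le C\qquad\text{whenever }\e(t)\le R/48 .
\end{equation}

2. The weight in \eqref{eq:AB} is bounded below outside any annular neighborhood of $\partial B$. So $\|\rho(t)-\chi_B\|_1\to0$. By \eqref{eq:tail} and the Cauchy-Schwarz inequality, $\int|y|\,|\rho(t)-\chi_B|\to0$ as well. As the center of mass is conserved, $z(t)$ tends to the center of $B_0$. Thus
\[
\int(1+|y|)\,|\rho(t)-\chi_{B_0}|\,dy\to0 .
\]
Since $0\le\rho\le1$, this gives convergence in $L^q$ for $1\le q<\infty$. By \eqref{eq:polar} and \eqref{eq:loglip}, it also gives $E(\rho(t))\to E(\chi_{B_0})$. The energy is nonincreasing, so $E(\rho(t))\ge E(\chi_{B_0})$ for all $t$.

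3. Up to an additive constant, $\bN\chi_B$ equals $g(r)$, where
\[
g(r)=\tfrac14(r^2-R^2)\ \text{ for }r\le R,\qquad g(r)=\tfrac12R^2\log(r/R)\ \text{ for }r\ge R .
\]
Treating $r\le\Lambda R$ and $r\ge\Lambda R$ separately, we find that, for every $\Lambda\ge2$,
\[
|g(r)|\le C\log\Lambda\,\Big(\frac{|r-R|}{r+R}+\frac{r^2}{\Lambda^2}\Big).
\]
The function $f=\rho(s)-\chi_B$ has mean zero, so $\int f\,\bN f=-\int|\nabla\bN f|^2\le0$. If $\e(s)\le R/48$, then \eqref{eq:polar}, \eqref{eq:AB}, and \eqref{eq:tail} give
\[
E(\rho(s))-E(\chi_{B_0})=\int g(r)f+\frac12\int f\,\bN f\le C\log\Lambda\,\big(\e(s)+\Lambda^{-2}\big).
\]
By \eqref{eq:int}, for each $t>0$ there is $s\in(0,t)$ with $\e(s)\le Ct^{-1/2}$. For $t\ge C$, we take $\Lambda=2+t$ and use $E(\rho(t))\le E(\rho(s))$ to obtain the stated rate. For smaller $t$, it suffices to note that
\[
E(\rho(t))-E(\chi_{B_0})\le E(\rho_0)-E(\chi_{B_0})\le CW_2(\rho_0,\chi_{B_0})\le C .\qedhere
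\]
\end{proof}

\section{Appendix}

\subsection{Viscosity solutions of \ref{Pinfty}}\label{sec:def}
The definitions below are those of \cite[Section 5.1]{CKY}, written in terms of $H$. Functions are nonnegative and defined on $\Rd\times[0,\infty)$. Semicontinuity is understood up to $t=0$, and $u^*$ denotes the upper semicontinuous envelope of $u$. Test functions $\varphi$ are of class $C^{2,1}$.

We say that $\varphi$ \emph{touches $v$ from below} at $(x_0,t_0)$, where $t_0>0$, if $\varphi=v$ at this point and $\varphi\le v$ at all nearby points with $t\le t_0$.

\begin{definition}[supersolution]\label{def:super}
A lower semicontinuous function $v$ is a \emph{viscosity supersolution} if the following holds at every point where some $\varphi$ touches $v$ from below:
\begin{enumerate}[label=(\roman*)]
\item if $v>0$, then $-\Delta\varphi\ge1$;
\item if $v=0$ and $\nabla\varphi\ne0$, then $\max(-\Delta\varphi-1,H[\varphi])\ge0$.
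\end{enumerate}
Its initial data is $v(\cdot,0)$.
\end{definition}

In \cite{CKY}, case (ii) also assumes that the point lies on $\partial\{v>0\}$ and that $\{\varphi>0\}$ meets $\{v>0\}$ near it. Both follow from $\varphi\le v$, $\varphi(x_0,t_0)=0$, and $\nabla\varphi(x_0,t_0)\ne0$.

\begin{definition}[subsolution]\label{def:sub}
Let $u$ be upper semicontinuous, and let $\Sigma$ be a space-time set with slices $\Omega(t)$. The pair $(u,\Sigma)$ is a \emph{viscosity subsolution} if the following hold for every $t_0>0$.
\begin{enumerate}[label=(\alph*)]
\item We have $\{u(\cdot,t_0)>0\}\subseteq\overline{\Omega(t_0)}$ and $\Sigma\cap\{t\le t_0\}\subseteq\overline{\Sigma\cap\{t<t_0\}}$.
\item Suppose $u-\varphi$ has a local maximum zero at $(x_0,t_0)$ relative to $\overline\Sigma\cap\{t\le t_0\}$. Then, at this point:
\begin{enumerate}[label=(\roman*)]
\item if $x_0$ is interior to $\Omega(t_0)$ or $u>0$, then $-\Delta\varphi\le1$;
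\item if $x_0\in\partial\Omega(t_0)$, $u=0$, and $\nabla\varphi\ne0$, then $\min(-\Delta\varphi-1,H[\varphi])\le0$.
\end{enumerate}
\end{enumerate}
It has initial data $u_0$ if $u(\cdot,0)=u_0$ and the slice of $\overline\Sigma$ at $t=0$ is $\overline{\{u_0>0\}}$.
\end{definition}

\begin{definition}[solution]
A function $u$ is a \emph{viscosity solution} with initial data $u_0$ if $u$ is a supersolution and $(u^*,\{u>0\})$ is a subsolution, both with initial data $u_0$.
\end{definition}

\subsection{Solutions do not vanish abruptly}

\begin{lemma}\label{lem:N}
Every viscosity solution $u$ satisfies \eqref{eq:N}.
\end{lemma}

\begin{proof}
Suppose $u\ge c>0$ on $B_r(x_0)\times(t_0-r,t_0)$ but $u(x_0,t_0)=0$. Then $u^*(x_0,t_0)>0$. By Definition \ref{def:sub}(a), there is $y\in B_{r/2}(x_0)$ with $u(y,t_0)>0$. Choose $s<|y-x_0|$ so that $u(\cdot,t_0)$ has a positive lower bound on $\overline{B_s(y)}$. On the annulus $s\le|x-y|\le r/2$, let
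\[
\phi(x)=\e\big(|x-y|^{-d}-(r/2)^{-d}\big),
\]
with $\e>0$ so small that $\phi\le c$, and $\phi\le u(\cdot,t_0)$ on the inner sphere.

The function $\phi-u(\cdot,t_0)$ is nonpositive on both spheres and positive at $x_0$. So it has a maximum $m>0$ at an interior point $z$. For every $K>0$, the function $\varphi=\phi-m+K(t_0-t)$ touches $u$ from below at $(z,t_0)$, because $\varphi\le c\le u$ at slightly earlier times. At this point $\Delta\varphi>0$ and $\nabla\varphi\ne0$, and $H[\varphi]<0$ if $K$ is large. This contradicts Definition \ref{def:super}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} Ahlfors, L., Beurling, A.: Conformal invariants and function-theoretic null-sets. Acta Math. \textbf{83}, 101--129 (1950)

\bibitem{AKY} Alexander, D., Kim, I., Yao, Y.: Quasi-static evolution and congested crowd transport. Nonlinearity \textbf{27}, 823--858 (2014)

\bibitem{AGS} Ambrosio, L., Gigli, N., Savar\'e, G.: Gradient flows in metric spaces and in the space of probability measures, second edn. Birkh\"auser, Basel (2008)

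\bibitem{BS} Barles, G., Souganidis, P.E.: A new approach to front propagation problems: theory and applications. Arch. Ration. Mech. Anal. \textbf{141}, 237--296 (1998)

\bibitem{CR} Cardaliaguet, P., Rouy, E.: Viscosity solutions of increasing flows of sets. Application of the Hele-Shaw problem for power-law fluids. SIAM J. Math. Anal. \textbf{38}, 143--165 (2006)

\bibitem{Craig} Craig, K.: Nonconvex gradient flow in the Wasserstein metric and applications to constrained nonlocal interactions. Proc. Lond. Math. Soc. \textbf{114}, 60--102 (2017)

\bibitem{CKY} Craig, K., Kim, I., Yao, Y.: Congested aggregation via Newtonian interaction. Arch. Ration. Mech. Anal. \textbf{227}, 1--67 (2018). Numbering refers to the March 2016 preprint, arXiv:1603.03790

\bibitem{DM} Di Marino, S., M\'esz\'aros, A.R.: Uniqueness issues for evolution equations with density constraints. arXiv:1507.02900

\bibitem{FHLS} Fischer, J., Hensel, S., Laux, T., Simon, T.M.: The local structure of the energy landscape in multiphase mean curvature flow: weak-strong uniqueness and stability of evolutions. arXiv:2003.05478

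\bibitem{GK} Gamelin, T.W., Khavinson, D.: The isoperimetric inequality and rational approximation. Amer. Math. Monthly \textbf{96}, 18--30 (1989)

\bibitem{HLP} He, Q., Li, H.-L., Perthame, B.: Incompressible limits of the Patlak-Keller-Segel model and its stationary state. arXiv:2203.13709

\bibitem{Ishii} Ishii, H.: Perron's method for Hamilton-Jacobi equations. Duke Math. J. \textbf{55}, 369--384 (1987)

\bibitem{Kim} Kim, I.C.: Uniqueness and existence results on the Hele-Shaw and the Stefan problems. Arch. Ration. Mech. Anal. \textbf{168}, 299--328 (2003)

\bibitem{KMW} Kim, I., Mellet, A., Wu, Y.: A density-constrained model for chemotaxis. arXiv:2204.11912

\bibitem{KPW} Kim, I., Po\v z\'ar, N., Woodhouse, B.: Singular limit of the porous medium equation with a drift. arXiv:1708.05842

\bibitem{MRS} Maury, B., Roudneff-Chupin, A., Santambrogio, F.: A macroscopic crowd motion model of gradient flow type. Math. Models Methods Appl. Sci. \textbf{20}, 1787--1821 (2010)

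\bibitem{Moser} Moser, J.: On the volume elements on a manifold. Trans. Amer. Math. Soc. \textbf{120}, 286--294 (1965)

\bibitem{Soner} Soner, H.M.: Motion of a set by the curvature of its boundary. J. Differential Equations \textbf{101}, 313--372 (1993)

\bibitem{Talenti} Talenti, G.: Elliptic equations and rearrangements. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3}, 697--718 (1976)

\bibitem{TZ} Turanova, O., Zhang, Y.P.: Well-posedness of a Hele-Shaw problem in general dimensions. arXiv:2607.20395

\bibitem{Yudovich} Yudovich, V.I.: Non-stationary flows of an ideal incompressible fluid. Zh. Vychisl. Mat. i Mat. Fiz. \textbf{3}, 1032--1066 (1963)

\end{thebibliography}
\end{document}
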